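\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PlGH}{\operatorname{Pl\text{-}GH}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{{\tt T}}
\newcommand{\cube}{\{\pm1\}^d}

\begin{document}

\title{The complexity of counting planar graph homomorphisms\\ with signed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graph homomorphism partition function $Z_M(G)$ on planar graphs, for real symmetric matrices $M$ of any size and with entries of either sign. We show that computing it is \#P-hard unless every connected component of $M$ is obtained, by repeating and rescaling rows and columns, from a tensor product of a Hadamard matrix and $2\times2$ Ising matrices. The problem then reduces to one defined by the Hadamard factor. This gives an explicit dichotomy for all connected $M$ with $\rank M<12\rank|M|$, where $|M|$ is the entrywise absolute value. In particular we classify all real symmetric matrices of domain size at most 11, and also all positive semidefinite matrices. Earlier dichotomies covered real matrices of domain size 3 and nonnegative matrices. The constant 12 is sharp for our list of tractable cases. We also extend the dichotomy for domain size 3 to complex weights.
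\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $F$ is a map of vertices that carries edges to edges. Weighted counts of homomorphisms are expressed by \emph{partition functions}. For a symmetric $q\times q$ matrix $M$ and a multigraph $G$, put
\[
Z_M(G)=\sum_{g:V(G)\to[q]}\ \prod_{uv\in E(G)}M_{g(u)g(v)} .
\]
The adjacency matrix of $F$ gives the number of homomorphisms to $F$, and the matrix $W(\rho)=\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$ gives the Ising model.

On unrestricted inputs the complexity of $Z_M$ is understood. Dichotomies were proved by Dyer and Greenhill \cite{DG} for 0-1 matrices, by Bulatov and Grohe \cite{BG} for nonnegative matrices, by Goldberg, Grohe, Jerrum and Thurley \cite{GGJT} for real matrices, and by Cai, Chen and Lu \cite{CCL} for complex matrices. The step from nonnegative to real entries brought in a new tractable class, built from Hadamard matrices and quadratic forms over $\mathbb F_2$.

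Write $\PlGH(M)$ for the problem restricted to planar $G$. Here more problems are tractable, because of the FKT algorithm \cite{Fis,Kas} and Valiant's holographic algorithms \cite{Val}. For counting constraint satisfaction on the Boolean domain, these algorithms account for everything that planarity adds \cite{GW,CF}. It is natural to ask whether the same holds on larger domains.

Cai and Maran showed that it does for real symmetric $3\times3$ matrices \cite{CM23}, and later for nonnegative $4\times4$ matrices of full rank \cite{CM24}. Cai, Maran and Young \cite{CMY} classified nonnegative matrices with distinct diagonal entries. They traced the remaining obstacle to quantum automorphisms, which are tied to planar homomorphism counts by the work of Man\v{c}inska and Roberson \cite{MR}. Further nonnegative classes were treated in \cite{CMT}. Most recently Liu and Meng \cite{LM}, and independently Cai and Tang \cite{CT}, classified all nonnegative matrices. To our knowledge, no dichotomy allowing negative entries was known beyond $q=3$.

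This paper treats real matrices of every size. We prove that $\PlGH(M)$ is \#P-hard unless each connected component of $M$ comes from a tensor product
\[
H\otimes B_1\otimes\cdots\otimes B_d,\qquad B_i=\begin{pmatrix}1&\rho_i\\ \rho_i&\pm1\end{pmatrix},
\]
with $H$ a Hadamard matrix, by repeating and rescaling rows and columns in a prescribed way. The factors $B_i$ are handled by FKT, and what remains is a problem about $H$ (Theorem~\ref{thm:structure}). We settle that problem when $H$ has order less than 12. The result is an explicit dichotomy (Theorem~\ref{thm:main}) for all real symmetric matrices whose components $M'$ satisfy $\rank M'<12\rank|M'|$. This class contains every real symmetric matrix with $q\le11$, and every nonnegative one. The dichotomy also covers positive semidefinite matrices, and components whose rank is not divisible by 4. For $q=3$ we allow complex entries as well (Theorem~\ref{thm:complex}).

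We do not classify Hadamard factors of order 12 or more, so the dichotomy for all real matrices remains open. A different answer is needed there. Using a reduction of planar diagrams due to Gromada \cite{Gro}, we show in Appendix~\ref{app} that order 12 already gives a problem that is \#P-hard in general, tractable on planar graphs, and absent from our list.

We now outline the proof, which uses the nonnegative dichotomy as a black box. Applying that dichotomy to $|M|$ is not enough, since for a Hadamard matrix $|M|$ is the all-ones matrix. Instead we apply it to many matrices derived from $M$. We first show that, unless the problem is hard, the signs of any positive semidefinite matrix that $M$ can simulate are removable by a diagonal conjugation. This lets us merge proportional rows and obtain an invertible matrix $A$. Even though $A$ is real, we then move along the complex curve $(AA^*)^zA$ to a \emph{unitary} matrix $U$ with no zero entries.

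The positive matrices that $M$ can simulate share one system of Ising coordinates. These give two families of involutions: $S_i$ acting on the rows of $U$, and $T_i$ acting on the columns and transported by $U$. The heart of the proof is that ({\sc i}) $S_i$ commutes with $T_j$ for $i\ne j$, and ({\sc ii}) $S_iT_i+T_iS_i$ is a scalar. Statement ({\sc i}) comes from the fourth-order term in the expansion of a gadget. For ({\sc ii}) we replace vertices, rather than edges, by gadgets, and so simulate a positive matrix on a new domain of eigenvectors. Together the two statements produce $d$ commuting copies of the $2\times2$ matrix algebra, which are the Ising factors. The Hadamard matrix is what is left.

Several tools come from earlier work. Interpolation by thickening and stretching is used as in \cite{DG,CM23}. Merging rows and recording power sums follows \cite{GGJT}. The Wheatstone bridge gadget appears in \cite{LM}, and the vector space of entrywise logarithms in \cite{CT}.

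\section{Preliminaries}

Graphs may have loops and parallel edges, and a loop adds 2 to the degree. We write $|B|$, $B\circ B'$ and $B^{\circ z}$ for entrywise absolute values, products and powers. The conjugate transpose is $B^*$, and $J$ is an all-ones matrix. \emph{Positive} always means entrywise positive. The \emph{components} of a symmetric matrix are those of the graph formed by its nonzero entries.

Let $N$ be a complex $P\times Q$ matrix. In the \emph{symmetric case}, $P=Q$ and $N=N^\T$. In the \emph{bipartite case}, $P$ and $Q$ are disjoint. A \emph{network} is a planar graph in which each vertex has domain $P$ or $Q$, and each edge is directed and labelled by a matrix indexed by the domains of its ends. Vertices may also carry vectors as weights. The value of a network is the sum, over all assignments, of the product of the selected entries. Let $\PlGH(N)$ be the problem of evaluating unweighted networks whose edges are all labelled $N$. A \emph{gadget} is a network with one or two terminals on its outer face, whose values are not summed. It defines a vector or a matrix.

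\begin{definition}\label{def:avail}
The \emph{available} matrices and vectors form the smallest class that contains $N$ and the identity matrices, and is closed under nonzero scalar multiples, gadgets, and the following operations.
\begin{itemize}
\item \emph{Thickening.} Apply a map $\varphi$ to every entry of $B$, where $\varphi(0)=0$ and $\varphi$ is multiplicative on the semigroup generated by the nonzero entries of $B$.
\item \emph{Stretching.} Replace a Hermitian positive semidefinite $B$ by $B^z$, where $z\in\mathbb C$ and zero eigenvalues stay zero.
\end{itemize}
\end{definition}

Thickening yields $\bar B$, $|B|^{\circ z}$, entrywise inverses, and the support of $B$. After scaling the largest modulus to 1, it also lets us replace all entries of smaller modulus by 0.

\begin{lemma}\label{lem:avail}
For any fixed finite set of available matrices and vectors, evaluating networks over this set reduces in polynomial time to $\PlGH(N)$.
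\end{lemma}
\begin{proof}
We undo the operations one at a time. Identity edges are contracted and gadgets are substituted. Suppose $\varphi(B)$ occurs $k$ times. Replacing each occurrence by $j$ parallel copies of $B$ gives the value $\sum_\lambda c_\lambda\lambda^j$. Here $\lambda$ ranges over the $k^{O(1)}$ distinct products of $k$ nonzero entries, and $c_\lambda$ does not depend on $j$. A Vandermonde system recovers the $c_\lambda$, and the desired value is $\sum_\lambda c_\lambda\varphi(\lambda)$. For $B^z$, use paths of length $j$ and products of nonzero eigenvalues.
\end{proof}

\subsection{Model of Computation}

We follow \cite[Section 2.1]{CM23}. A reduction uses finitely many fixed constants, which may be transcendental. It computes exactly in the field they generate, presented as a simple algebraic extension of a purely transcendental extension of $\mathbb Q$. The choice of field is immaterial, because $\PlGH(N)$ is equivalent to computing the number of assignments of each weight. Limits and derivatives are used below only to deduce identities between fixed matrices. All reductions are polynomial-time Turing reductions.

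\subsection{Nonnegative matrices}

A positive matrix is of \emph{Ising type} if, after permuting rows and columns, it equals
\[
\mathbf a\mathbf b^\T\otimes W(\rho_1)\otimes\cdots\otimes W(\rho_d)
\]
with positive vectors $\mathbf a,\mathbf b$, with $d\ge0$, and with $0<\rho_i\ne1$. It is of \emph{symmetric Ising type} if $\mathbf a=\mathbf b$ and the two permutations agree. The following is Theorem 1.1 of Liu and Meng \cite{LM}, together with its extension to arbitrary real entries in the same paper. See also \cite{CT}.

\begin{theorem}[\cite{LM}]\label{thm:LM}
Let $M$ be a nonnegative symmetric matrix. Then $\PlGH(M)$ is \#P-hard unless every nonzero component of $M$ is of symmetric Ising type, or equals $\left(\begin{smallmatrix}0&B\\B^\T&0\end{smallmatrix}\right)$ with $B$ of Ising type.
\end{theorem}

On a connected bipartite graph, the partition function of $\left(\begin{smallmatrix}0&B\\B^\T&0\end{smallmatrix}\right)$ is the sum of the values of two networks over $B$. Hence we have the following.

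\begin{corollary}\label{cor:LM}
Let $B$ be nonnegative, and suppose that evaluating networks over $B$ is not \#P-hard. If the nonzero entries of $B$ form a positive submatrix, then this submatrix is of Ising type. If $B$ is symmetric, with rows and columns indexed by the same domain, then each component with a nonzero diagonal entry is positive and of symmetric Ising type.
\end{corollary}

Three properties of a matrix $B$ of Ising type are immediate from the definition.
\begin{itemize}
\item[(I1)] It has $2^d$ classes of proportional rows, $2^d$ classes of proportional columns, and rank $2^d$.
\item[(I2)] The multiset of row sums is the same in every class of proportional rows.
\item[(I3)] If its row sums and column sums are constant, then $\log B_{xy}=c+\sum_i\theta_is_i(x)t_i(y)$, where each of the maps $s$ and $t$ takes all values in $\cube$ equally often.
\end{itemize}

\section{Reduction to invertible matrices}

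\subsection{Reducible matrices}

Let $M$ be a complex symmetric matrix. The \emph{base matrix} of a nonzero component is the component itself if it is not bipartite. For a bipartite component $\left(\begin{smallmatrix}0&N\\N^\T&0\end{smallmatrix}\right)$ it is $N$. If $\PlGH(N)$ is tractable for every base matrix $N$, then clearly so is $\PlGH(M)$. The converse is a planar form of the pinning lemmas in \cite{GGJT,CCL}.

\begin{lemma}\label{lem:parts}
If $\PlGH(M)$ is not \#P-hard, then every base matrix $N$ has no zero entries, and $\PlGH(N)\le\PlGH(M)$.
\end{lemma}
\begin{proof}
The first statement is Theorem~\ref{thm:LM} applied to $|M|$. Call the index set of a nonzero nonbipartite component, or a side of a bipartite component, a \emph{part}. Let $G$ be a connected rooted planar graph with at least one edge. Let $z_P(G)$ be the sum of the terms of $Z_M(G)$ that send the root into the part $P$. It suffices to compute $z_P(G)$.

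The support of $|M|^2$ is available, and it is the indicator of lying in the same part. Joining the roots of $G$ and $G'$ by an edge with this label multiplies $z_P(G)$ by $z_P(G')$. Call two parts equivalent if no rooted $G'$ separates them. The indicator of an equivalence class is a fixed polynomial in finitely many of the functions $P\mapsto z_P(G')$. So a constant number of queries gives the sum of $z_{P'}(G)$ over the class of $P$. This sum is a known positive multiple of $z_P(G)$.
\end{proof}

\emph{In the rest of this section and in Sections 4 and 5, $N$ is a complex base matrix with no zero entries, and $\PlGH(N)$ is assumed not to be \#P-hard.} Thus Corollary~\ref{cor:LM} applies to every available nonnegative matrix.

\subsection{Positive semidefinite matrices}

\begin{lemma}\label{lem:psd}
If $B$ is available and Hermitian positive semidefinite, then $B=\Gamma|B|\Gamma^*$ for a diagonal unitary matrix $\Gamma$. Each nonzero component of $|B|$ is of symmetric Ising type with all $\rho_i<1$.
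\end{lemma}
\begin{proof}
The second statement follows from Corollary~\ref{cor:LM} and $|B_{ab}|^2\le B_{aa}B_{bb}$. It shows that the normalized matrix $\hat B_{ab}=B_{ab}/\sqrt{B_{aa}B_{bb}}$ satisfies, within each component,
\begin{equation}\label{eq:tri}
|\hat B_{ac}|\ge|\hat B_{ab}|\,|\hat B_{bc}| .
\end{equation}
This inequality therefore holds for every available positive semidefinite matrix.

Fix a component of $\hat B$. Two indices with the same coordinate in $\cube$ have $|\hat B_{ab}|=1$, so their rows are proportional. After a diagonal unitary conjugation, which does not affect the absolute values used below, the component is $J\otimes C$ with $|C|=\bigotimes_iW(\rho_i)$. Write $C_{xy}=u_{xy}|C_{xy}|$ and $(C_t)_{xy}=u_{xy}|C_{xy}|^t$. Thickening $\hat B$ and then squaring gives an available positive semidefinite matrix. Hence the normalization of $C_t^2$ satisfies \eqref{eq:tri}.

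Let $x,z\in\cube$ be at distance $\delta$, and let $[x,z]$ be the subcube of $2^\delta$ points that they span. As $t\to\infty$,
\[
(C_t^2)_{xz}=|C_{xz}|^t\Big(\sum_{y\in[x,z]}u_{xy}u_{yz}+o(1)\Big).
\]
The sum equals 1 when $\delta=0$, and has modulus 2 when $\delta=1$. Applying \eqref{eq:tri} along a shortest path from $x$ to $z$ shows that it has modulus at least $2^\delta$ in general. So all its terms are equal, and $u_{xy}u_{yz}=u_{xz}$ for $y\in[x,z]$.

Fix a point $o$. Of two adjacent points, one lies between the other and $o$. Hence $u_{xy}=u_{xo}\bar u_{yo}$ for adjacent $x,y$. Multiplying along shortest paths extends this to all pairs.
\end{proof}

\begin{corollary}\label{cor:psd}
{\rm(a)} The rank of an available matrix is its number of classes of proportional nonzero rows.
{\rm(b)} If an available matrix $B$ is an orthogonal projection, then every nonzero component of $|B|$ has rank one.
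\end{corollary}
\begin{proof}
For (a), apply Lemma~\ref{lem:psd} and (I1) to $BB^*$, which has the same rank and the same classes as $B$. For (b), a factor $W(\rho_i)$ would give two distinct nonzero eigenvalues.
\end{proof}

\subsection{Twinned matrices}

Let $X$ and $Y$ be the sets of classes of proportional rows and columns of $N$. Write $[a]$ for the class of $a$, and $r_a$ for the Euclidean norm of row or column $a$. Then
\begin{equation}\label{eq:twin}
N_{ab}=r_a\zeta_a\,r_b\zeta_b\,A_{[a][b]},\qquad|\zeta_a|=|\zeta_b|=1,
\end{equation}
for an $X\times Y$ matrix $A$. In the symmetric case $X=Y$ and $A=A^\T$. If $N$ is real, we take $\zeta_a=\pm1$. By Corollary~\ref{cor:psd}(a) applied to $N$ and $N^\T$, the matrix $A$ is invertible. Let $n$ be its order.

We want to work on the domains $X$ and $Y$, so we must keep track of the phases $\zeta_a$. A matrix $B$ indexed by classes is \emph{available with charges $(p,p')$} if its \emph{lift} $(\zeta_a^p\zeta_b^{p'}B_{[a][b]})$ is available. Vectors of charge $p$ are defined likewise. \emph{Neutral} means available with all charges zero. For real $N$, charges matter only modulo 2.

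\begin{lemma}\label{lem:charge}
\begin{enumerate}
\item[\rm(a)] $A$ has charges $(1,1)$. The identity matrices on $X$ and $Y$ are neutral, and are also available with charges $(1,-1)$.
\item[\rm(b)] A gadget on the domains $X,Y$ is available if the charges sum to zero at each nonterminal vertex. Its charges are the sums at its terminals. Evaluating networks whose charges sum to zero at every vertex reduces to $\PlGH(N)$.
\item[\rm(c)] If $B$ is available, then $|B|$ is neutral and $\bar B$ has the opposite charges. Thickening preserves neutrality. If $B$ is positive semidefinite with charges $(p,-p)$, then $B^z$ has the same charges, and Lemma~\ref{lem:psd} and Corollary~\ref{cor:psd}{\rm(b)} hold for $B$.
\item[\rm(d)] For real $z$, the vector $w_z(x)=\sum_{[a]=x}r_a^z$ is neutral. If $N$ is real, the vector $o_z(x)=\sum_{[a]=x}\zeta_ar_a^z$ has charge 1.
\end{enumerate}
\end{lemma}
\begin{proof}
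The powers of the vector $r$ are available from the diagonals of $NN^*$ and $N^\T\bar N$. This gives the lift of $A$. The entry $(NN^*)_{aa'}/(r_ar_{a'})$ equals $\zeta_a\bar\zeta_{a'}$ if $[a]=[a']$, and has modulus less than 1 otherwise. Thickening gives both lifts of the identity on $X$, and $Y$ is similar. This proves (a). Applying these lifts to $r^z$ proves (d).

The vector $w_0$ records the class sizes. At a vertex of total charge zero the phases cancel, and the weight $1/w_0$ turns the sum over indices into a sum over classes. This proves (b). In particular, Corollary~\ref{cor:LM} applies to neutral matrices.

The entrywise statements in (c) are clear. For positive semidefinite $B$, scale the lift on both sides by $w_0^{-1/2}$. The result is $LBL^*$ for an isometry $L$, so stretching it gives $B^z$. Applying Lemma~\ref{lem:psd} to the lift gives $B=\Gamma|B|\Gamma^*$. The form of $|B|$ follows from Corollary~\ref{cor:LM} as before.
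\end{proof}

The matrices $U_z=(AA^*)^zA$ have charges $(1,1)$, and are unitary when $\operatorname{Re}z=-1/2$. Their entries are entire functions of $z$ that are nonzero at $z=0$. So we can fix $z_0$ with real part $-1/2$ such that
\[
U=U_{z_0}\quad\text{is unitary and has no zero entries.}
\]
Since $U_z=A(A^*A)^z$, the construction treats $X$ and $Y$ alike, and $U=U^\T$ in the symmetric case.

\section{Hardness of nonconstant vertex weights}

For a neutral $Y\times Y$ matrix $L$, define the \emph{bridge}
\[
\Br(L)_{xx'}=\sum_{y,y'}U_{xy}\bar U_{x'y}\,L_{yy'}\,\bar U_{xy'}U_{x'y'} .
\]
The underlying gadget is $K_4$ minus the edge between the terminals. It is planar, and its charges cancel at every vertex, so $\Br(L)$ is neutral.

\begin{lemma}\label{lem:flat}
Every available vector on $X$ or $Y$ has constant modulus on its support.
\end{lemma}
\begin{proof}
It suffices to treat a nonzero, nonnegative, neutral vector $D$ on $X$. Regard $D$ also as a diagonal matrix, and put $\lambda=\max_xD_x$. By Lemma~\ref{lem:charge}(c), the neutral matrix $L=|U^*DU|$ equals $(U\Gamma)^*D(U\Gamma)$ for a diagonal unitary $\Gamma$. So the rows $u_x$ of $U\Gamma$ satisfy $u_xL=D_xu_x$, and $\lambda$ is the largest eigenvalue of $L$. The diagonal of $L$ is positive. We use the following claim, proved below.

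\begin{claim}\label{claim:flat}
Suppose that {\rm(i)} every component of $L$ has a constant Perron vector, and {\rm(ii)} for every $x$ there is $x_0$ with $D_{x_0}=\lambda$ and $|u_{x_0}|=|u_x|$. Then $D$ is constant on its support.
\end{claim}

First let $D$ be positive. Then $L$ is invertible, so each component is a scalar multiple of a tensor product of matrices $W(\rho)$. This gives (i). The positive matrix $D|U|^{\circ2}$ has row sums $D_x$, and its classes of proportional rows are the classes of equal rows of $|U|$. So (I2) gives (ii). This proves the lemma for positive vectors, on $X$ and likewise on $Y$.

For general $D$, the diagonal of $L$ is a positive neutral vector, and hence constant. This gives (i). Let $D_0$ be the indicator of $\{x:D_x=\lambda\}$, which is neutral. Both $D_0^\T|U|^{\circ2}$ and $\mathbf 1^\T|U|^{\circ2}$ are positive neutral vectors, so both are constant. The distinct rows of $|U|^{\circ2}$ are linearly independent by (I1). Hence every class of equal rows meets the support of $D_0$, which is (ii).
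\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:flat}]
Let $D_{x_0}=\lambda$. The restriction of $u_{x_0}$ to any component of $L$ is a nonzero eigenvector for $\lambda$. By Perron's theorem and (i), each component has Perron value $\lambda$, and $u_{x_0}$ is constant on it. By (ii), every $|u_x|$ is constant on each component.

Let $h$ be the entrywise quotient of $\Br(L)$ by the positive matrix $\Br(I)$. It is neutral, symmetric and nonnegative, and
\[
h_{xx'}=\frac{wLw^*}{ww^*},\qquad\text{where } w=u_x\circ\bar u_{x'} .
\]
If $x=x'$, then $w$ is constant on the components of $L$, so $h_{xx}=\lambda$. If $x=x_0$, then $\diag(u_{x_0})$ commutes with the real matrix $L$, so $wL=D_{x'}w$ and $h_{x_0x'}=D_{x'}$.

Thus the component of $h$ containing $x_0$ is the support of $D$. It is of symmetric Ising type with constant diagonal. So its row sums are constant, and its proportional rows are equal. As $D$ is a column of $h$, it is constant on each class of equal rows. Now apply (I2) to the nonzero block of $Dh$, whose row sums are proportional to $D$. It shows that $D$ takes the same value on all classes.
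\end{proof}

\section{Separating the Ising factors}

\subsection{Common coordinates}

\begin{lemma}\label{lem:coord}
There are $d\ge0$ and maps $s:X\to\cube$ and $t:Y\to\cube$, each with fibers of equal size and with $s=t$ in the symmetric case, such that the following hold.
\begin{enumerate}
\item[\rm(a)] The entrywise logarithm of every positive neutral $X\times Y$ matrix lies in the real span of $1$ and the functions $s_i(x)t_i(y)$.
\item[\rm(b)] For some $\theta_i,\alpha_i>0$, the matrices
\[
K=\big(e^{\sum_i\theta_is_i(x)t_i(y)}\big),\quad K_X=\big(e^{\sum_i\alpha_is_i(x)s_i(x')}\big),\quad K_Y=\big(e^{\sum_i\alpha_it_i(y)t_i(y')}\big)
\]
are neutral. So are the indicators of $s(x)=t(y)$ and of $s(x)=s(x')$.
\item[\rm(c)] If $B$ is a nonnegative neutral $X\times X$ matrix without zero rows, then there are constants $c,\lambda_i$ with
\[
\sum_{x':\,s(x')=\sigma}B_{xx'}=c\prod_i\big(1+\lambda_is_i(x)\sigma_i\big)\qquad\text{for all }x,\sigma .
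\]
The same holds on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By parallel composition and thickening, the logarithms in (a) form a real vector space. By Lemma~\ref{lem:flat} and (I3), each of them lies in a span as in (a), for one of finitely many choices of $(d,s,t)$. A real vector space is not a finite union of proper subspaces, so one choice serves for all.

Delete the coordinates whose coefficient always vanishes. Some element then has all coefficients nonzero, and changing signs of the $s_i$ gives $K$. Note that $K$ is proportional to $\prod_i(1+\kappa_is_it_i)$ with $\kappa_i=\tanh\theta_i$. So $KK^\T$ and $K^\T K$ are proportional to $K_X$ and $K_Y$, where $\tanh\alpha_i=\kappa_i^2$. In the symmetric case, (a) applied to $K_X$ forces $t_i=\pm s_i$. We then replace $t$ by $s$ and $K$ by $K_X$. The indicators are obtained by keeping only the largest entries.

For (c), part (a) shows that $BK$ is proportional to $\prod_i(1+\kappa_i's_it_i)$ for some $\kappa'_i$. Viewed as a matrix on $\cube$, the matrix $K$ is invertible. Inverting it gives the formula with $\lambda_i=\kappa_i'/\kappa_i$.
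\end{proof}

Define Hermitian involutions on $\mathbb C^X$ by
\[
S_i=\diag(s_i),\qquad T_i=U\diag(t_i)U^*,
\]
and write $T_I=\prod_{i\in I}T_i$. The $S_i$ commute with one another, as do the $T_i$, and all have trace zero. By Lemma~\ref{lem:coord}(a),
\begin{equation}\label{eq:mu}
|U_{xy}|^2=\frac1n\prod_i\big(1+\mu_is_i(x)t_i(y)\big)\ \text{ with }|\mu_i|<1,\qquad\text{so}\quad(T_i)_{xx}=\mu_is_i(x).
\end{equation}
For $\varepsilon>0$, the matrix $\Br(K_Y^{\circ\varepsilon})$ is a positive multiple of
\begin{equation}\label{eq:bridge}
f_\varepsilon=\sum_{I\subseteq[d]}\Big(\prod_{i\in I}\tanh\varepsilon\alpha_i\Big)|T_I|^{\circ2}.
\end{equation}

\subsection{Commutation relations}

\begin{lemma}\label{lem:oneflip}
If $s(x)$ and $s(x')$ differ in at least two coordinates, then $(T_j)_{xx'}=0$ for all $j$.
\end{lemma}
\begin{proof}
We have $f_\varepsilon=I+\varepsilon\sum_j\alpha_j|T_j|^{\circ2}+O(\varepsilon^2)$. Sum row $x$ over the fibers of $s$. The fiber of $x$ gives $1+O(\varepsilon)$, and each fiber at distance one gives $O(\varepsilon)$. By the product formula in Lemma~\ref{lem:coord}(c), each fiber at distance at least two gives $O(\varepsilon^2)$. So the nonnegative first-order terms vanish there.
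\end{proof}

\begin{lemma}\label{lem:commute}
$S_iT_j=T_jS_i$ for $i\ne j$.
\end{lemma}
\begin{proof}
Let $\tau=\frac1n\tr$. For $\sigma,\sigma'\in\cube$ put
\[
\Phi(\sigma)=e^{\varepsilon\sum_k\alpha_k\sigma_kS_k}\,e^{\varepsilon\sum_k\theta_k\sigma_kT_k},\qquad
g=\tau\big(\Phi(\sigma)\Phi(\sigma')\big),\qquad g'=\tau\big(\Phi(\sigma)\Phi(\sigma')^*\big).
\]
With $\sigma=s(x)$ and $\sigma'=s(x')$, both $g$ and $g'$ are neutral $X\times X$ matrices. For $g$, take a 4-cycle $v_1v_2v_3v_4$ with domains $X,Y,X,Y$ and labels $U,U^*,U,U^*$. Join $x$ to $v_1$ and $x'$ to $v_3$ by $K_X^{\circ\varepsilon}$. Join $x$ to $v_2$ and $x'$ to $v_4$ by $K^{\circ\varepsilon}$. For $g'$, take one edge $v_1v_2$ labelled $|U|^{\circ2}$, and join both terminals to $v_1$ by $K_X^{\circ\varepsilon}$ and to $v_2$ by $K^{\circ\varepsilon}$. Both gadgets are planar with their terminals on the outer face.

For small $\varepsilon$, the matrices $|g|$ and $|g'|$ are positive. By Lemma~\ref{lem:coord}(c), their logarithms lie in the span of $1$ and the $\sigma_k\sigma_k'$. So the coefficient of $\sigma_i\sigma_j\sigma_i'\sigma_j'$ in $\operatorname{Re}(\log g-\log g')$ is zero.

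We compute this coefficient at order $\varepsilon^4$. Write $\Phi=\sum_k\varepsilon^k\Phi_k$, where $\Phi_k$ has degree at most $k$ in $\sigma$. Put $g_{kl}=\tau(\Phi_k(\sigma)\Phi_l(\sigma'))$, and define $g'_{kl}$ similarly with $\Phi_l(\sigma')^*$. The monomial can arise only from terms of order two in each of $\sigma$ and $\sigma'$. Since $g_{10}=g_{01}=0$, these terms of $\log g$ are
\[
g_{22}-\tfrac12g_{11}^2-g_{20}g_{02},
\]
and likewise for $g'$. The matrix $\Phi_1$ is Hermitian and $\tau(\Phi_2)$ is real, so the last two terms are the same for $g$ and $g'$. The coefficient of $\sigma_i\sigma_j$ in $\Phi_2$ is
\[
R=\alpha_i\alpha_jS_iS_j+\theta_i\theta_jT_iT_j+\alpha_i\theta_jS_iT_j+\alpha_j\theta_iS_jT_i .
\]
We conclude that $\operatorname{Re}\tau(R^2)=\tau(RR^*)$. This says that $\tau((R-R^*)(R-R^*)^*)=0$. Therefore
\[
0=R-R^*=\alpha_i\theta_j[S_i,T_j]+\alpha_j\theta_i[S_j,T_i].
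\]
The first commutator is supported on pairs $x,x'$ that differ in $s_i$, and the second on pairs that differ in $s_j$. By Lemma~\ref{lem:oneflip} the two supports are disjoint, so both commutators vanish.
\end{proof}

\begin{lemma}\label{lem:anti}
$S_iT_i+T_iS_i=2\mu_iI$ for every $i$.
\end{lemma}
\begin{proof}
Let $C_i=(S_iT_i+T_iS_i)/2$. It is Hermitian, has norm at most 1, and commutes with $S_i$. By Lemma~\ref{lem:commute}, all the $S_i$ and $C_i$ commute. Let $\Lambda$ be a common orthonormal eigenbasis, and let $\sigma_i(z)$ and $c_i(z)$ be their eigenvalues at $z\in\Lambda$. Let $\Pi_\sigma$ be the projection onto the coordinates $x$ with $s(x)=\sigma$.

The matrix $T_i-S_iC_i$ anticommutes with $S_i$ and commutes with every other $S_j$. Hence
\begin{equation}\label{eq:compress}
\Pi_\sigma T_I\Pi_\sigma=\Big(\prod_{i\in I}\sigma_iC_i\Big)\Pi_\sigma .
\end{equation}
For a large constant $p$, and with $\kappa_i=\tanh\theta_i$, define the positive $\Lambda\times X$ matrix
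\[
B_{zx}=e^{p\sum_i\alpha_i\sigma_i(z)s_i(x)}\prod_i\big(1+\kappa_ic_i(z)\sigma_i(z)s_i(x)\big).
\]

We show that $\PlGH(B)\le\PlGH(N)$. Consider a vertex with domain $\Lambda$ in a network over $B$, with neighbors $x_1,\dots,x_k$ in cyclic order. Replace it by a cycle $v_1v_1'\cdots v_kv_k'$ whose domains alternate between $X$ and $Y$, and whose labels alternate between $U$ and $U^*$. Outside the cycle, join $x_l$ to $v_l$ by $K_X^{\circ p}$ and to $v_l'$ by $K$. Inside it, place a hub with domain $X$, and join the hub to every $v_l$ by the indicator that the values of $s$ agree. The new network is planar, and all charges cancel. Up to a known nonzero factor, summing over the new vertices gives
\[
\sum_\sigma\tr\prod_{l=1}^k\Big(\Pi_\sigma\,e^{p\sum_i\alpha_is_i(x_l)S_i}\prod_i\big(1+\kappa_is_i(x_l)T_i\big)\,\Pi_\sigma\Big)
=\sum_{z\in\Lambda}\prod_{l=1}^kB_{zx_l},
\]
where the equality is \eqref{eq:compress}. This proves the reduction, so $B$ is of Ising type.

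Column $x$ of $B$ depends only on $s(x)$. By (I1), $B$ has at most $2^d$ classes of proportional rows. Row $z$ is proportional to $\exp\sum_i\gamma_i(z)\sigma_i(z)s_i(x)$, where
\[
\gamma_i(z)=p\alpha_i+\operatorname{artanh}(\kappa_ic_i(z)).
\]
This is positive for large $p$, so the class of row $z$ determines both $\sigma(z)$ and $c(z)$. All $2^d$ values of $\sigma(z)$ occur. Hence $c(z)$ is a function of $\sigma(z)$, and each $C_i$ is a diagonal matrix. By \eqref{eq:mu}, its diagonal entries are $s_i(x)(T_i)_{xx}=\mu_i$.
\end{proof}

\subsection{The tensor decomposition}

A \emph{complex Hadamard matrix} is a square matrix with entries of modulus 1 and orthogonal rows. We call it a \emph{Hadamard matrix} if it is real. Order 1 is allowed.

\begin{theorem}\label{thm:tensor}
There are identifications $X=\Omega\times\cube$ and $Y=\Omega'\times\cube$, with second coordinates $s$ and $t$, such that
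\[
A=c\,\Gamma\,(H\otimes B_1\otimes\cdots\otimes B_d)\,\Gamma' .
\]
Here $c\ne0$, the matrices $\Gamma,\Gamma'$ are diagonal unitary, $H$ is a complex Hadamard matrix, and the $B_i$ are invertible $2\times2$ matrices. In the symmetric case the two identifications agree.
\end{theorem}
\begin{proof}
Put $F_i=(T_i-\mu_iS_i)/\sqrt{1-\mu_i^2}$. By Lemmas~\ref{lem:commute} and~\ref{lem:anti}, $F_i$ is a Hermitian involution. It anticommutes with $S_i$, and commutes with $S_j$ and $F_j$ for $j\ne i$. In particular, $(F_i)_{xx'}\ne0$ only if $s(x)$ and $s(x')$ differ exactly in coordinate $i$.

Consider the matrix $f_1$ of \eqref{eq:bridge}. It is symmetric with positive diagonal, so its components are positive. Expanding $T_I$ in the $S_i$ and $F_i$ shows that $(T_I)_{xx'}=0$ when $x\ne x'$ and $s(x)=s(x')$. Thus $s$ is injective on each component of $f_1$. If $(F_i)_{xx'}\ne0$, then $(T_i)_{xx'}\ne0$, so $x'$ lies in the component of $x$. Hence $F_i$ has exactly one nonzero entry in each row, and $s$ maps each component bijectively onto $\cube$.

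Let $\Omega$ be the set of components. Replace the standard basis vector $e_{(\omega,\sigma)}$ by its unit multiple $(\prod_{i:\sigma_i=-1}F_i)e_{(\omega,\mathbf 1)}$. In this basis, $S_i$ and $F_i$ act on the $i$-th factor of $\mathbb C^\Omega\otimes(\mathbb C^2)^{\otimes d}$ as $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $S_i$ and $T_i$ generate the full matrix algebra $\mathcal M_i$ of that factor.

The matrices $\diag(t_i)$ and $U^*S_iU$ satisfy the same relations on $\mathbb C^Y$. The same argument, with the bridge built from $U^*$ and $K_X$, decomposes $Y$ and gives algebras $\mathcal M_i'=U^*\mathcal M_iU$. In the symmetric case $U=U^\T$, so the two bridges are equal and the decompositions agree.

Every $*$-automorphism of the $2\times2$ matrix algebra is conjugation by a unitary matrix. A matrix that commutes with all $d$ factor algebras acts on the first tensor factor alone. Hence, in the new bases, $U$ is a tensor product of a unitary $\Omega\times\Omega'$ matrix and $d$ unitary $2\times2$ matrices. By \eqref{eq:mu}, the entries of the first factor all have the same modulus.

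It remains to pass from $U$ to $A$. For $z$ near $z_0$, the matrix $|U_z|$ is positive and neutral. So the holomorphic matrix with entries $\log((U_z)_{xy}/U_{xy})$ has its real part in the span of Lemma~\ref{lem:coord}(a). Its derivative at $z_0$ therefore lies in the complex span of the same functions. This means that
\[
\log(AA^*)\,U=\beta_0U+\sum_i\beta_iS_iU\diag(t_i)
\]
for some $\beta_i\in\mathbb C$. Thus $\log(AA^*)=\beta_0I+\sum_i\beta_iS_iT_i$, with $S_iT_i\in\mathcal M_i$. So $A=(AA^*)^{-z_0}U$ is obtained from $U$ by changing only a scalar and the $2\times2$ factors.
\end{proof}

\section{Reduction to Hadamard matrices}

In this section $N$ is real. In the first two lemmas we keep the assumption that $\PlGH(N)$ is not \#P-hard.

\begin{lemma}\label{lem:real}
The signs $\zeta_a$ in \eqref{eq:twin} can be chosen so that
\begin{equation}\label{eq:real}
A=c\,H\otimes B_1\otimes\cdots\otimes B_d,\qquad B_i=\begin{pmatrix}1&\rho_i\\ \rho_i&\eta_i\end{pmatrix},\quad\rho_i>0,\quad\eta_i=\pm1,\quad\det B_i\ne0,
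\end{equation}
where $H$ is a Hadamard matrix with a row and a column of ones. In the symmetric case $H$ is symmetric.
\end{lemma}
\begin{proof}
Fix $x_0$ and $y_0$ with $s(x_0)=t(y_0)=\mathbf 1$, equal in the symmetric case. The matrix with entries $A_{xy}A_{x_0y_0}/(A_{xy_0}A_{x_0y})$ is real, and is unaffected by $\Gamma$ and $\Gamma'$. By Theorem~\ref{thm:tensor} it equals $H\otimes\bigotimes_i\left(\begin{smallmatrix}1&1\\1&\gamma_i\end{smallmatrix}\right)$, where $H$ now has a row and a column of ones. So $H$ and the $\gamma_i$ are real.

By Lemma~\ref{lem:coord}(a), $|A|$ is proportional to $J\otimes\bigotimes_iW(\rho_i)$ for some $\rho_i>0$. Hence $\gamma_i=\eta_i\rho_i^{-2}$ with $\eta_i=\pm1$. Multiply back by $A_{xy_0}A_{x_0y}/A_{x_0y_0}$, and absorb the signs of $A_{xy_0}$ and $A_{x_0y}$ into the $\zeta_a$.
\end{proof}

Vertices of odd degree carry weights of odd charge, which we study next. A \emph{character} of $\cube$ is a product of some of the coordinates.

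\begin{lemma}\label{lem:odd}
Suppose a nonzero real vector $v$ on $X$ is available with odd charge. Then $\eta_i=1$ for all $i$, and $v$ is a scalar multiple of $\nu\otimes\chi$, where $\nu\in\{0,\pm1\}^\Omega$ and $\chi$ is a character. The same holds on $Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat} we may assume that $v$ has entries in $\{0,\pm1\}$. The matrix $A\circ K^{\circ\varepsilon}$ is proportional to \eqref{eq:real} with each $\rho_i$ replaced by $\rho_ie^{-2\varepsilon\theta_i}$. Also $A^{-1}=A^*(AA^*)^{-1}$ is available. Multiplying the $2\times2$ factors shows that, for small $\varepsilon>0$, the matrix $(A\circ K^{\circ\varepsilon})A^{-1}$ is proportional to
\[
R=I\otimes\bigotimes_i\begin{pmatrix}1&\delta_i\\ \eta_i\delta_i&1\end{pmatrix},
\]
where $\delta_i\ne0$ and $\delta_i=O(\varepsilon)$. Both charges of $R$ are odd.

The neutral vector $|R|\,|v|$ is close to $|v|$. It is positive on every cube $\{\omega\}\times\cube$ that meets the support of $v$. By Lemma~\ref{lem:flat}, this support is therefore a union of such cubes.

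The matrix $L=\diag(v)R\diag(v)$ is neutral. It has one diagonal block $L_\omega$, close to the identity, for each cube in the support. The nonzero rows of $LK$ are close to rows of $K$, so they form a positive matrix. Its columns depend only on $t$, so by (I1) it has at most $2^d$ classes of proportional rows. Rows with different values of $s$ are not proportional, so rows with the same value are. They also have the same sum, by Lemma~\ref{lem:flat}, and so they are equal. Since $K$ is invertible on the cube, $L_\omega$ does not depend on $\omega$.

Apply Lemma~\ref{lem:coord}(c) to the positive matrix $K^\T LK$, and invert $K$ on both sides. This gives $(L_\omega)_{\sigma\sigma'}=c'\prod_i(1+\lambda_i\sigma_i\sigma'_i)$ for some constants $c',\lambda_i$. Let $\sigma^i$ denote $\sigma$ with coordinate $i$ flipped. Then $(L_\omega)_{\sigma\sigma^i}$ depends on neither $\omega$ nor $\sigma$. But this entry is $v(\omega,\sigma)v(\omega,\sigma^i)$ times $\delta_i$ or $\eta_i\delta_i$, according as $\sigma_i=1$ or $\sigma_i=-1$. Hence $\eta_i=1$, and $v(\omega,\sigma)v(\omega,\sigma^i)$ is constant on the support. The lemma follows.
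\end{proof}

\begin{definition}\label{def:form}
A real base matrix $N$ has \emph{Hadamard--Ising form} if there are maps $a\mapsto[a]$ from $P$ onto $\Omega\times\cube$ and from $Q$ onto $\Omega'\times\cube$, and nonzero reals $c_a$, such that
\[
\pm N=\Big(c_ac_b\,(H\otimes B_1\otimes\cdots\otimes B_d)_{[a][b]}\Big)_{a\in P,\,b\in Q}
\]
and the following hold.
\begin{enumerate}
\item $H$ is an $\Omega\times\Omega'$ Hadamard matrix, and the $B_i$ are as in \eqref{eq:real}.
\item Let $p_k(x)=\sum_{[a]=x}c_a^k$ on $\Omega\times\cube$. For even $k\ge0$, the vector $p_k$ is constant. For odd $k\ge1$, it is a scalar multiple of $\nu\otimes\chi$, for one fixed $\nu\in\{0,\pm1\}^\Omega$ and one fixed character $\chi$. The same holds for the columns, with $\nu'$ and $\chi'$.
\item If some $\eta_i=-1$, then $\nu$ and $\nu'$ are zero.
\end{enumerate}
In the symmetric case the row data and column data coincide, and $H$ is symmetric. The \emph{core} is $(H,\nu,\nu')$. The problem $\Core(H,\nu,\nu')$ is to evaluate networks over $H$ in which every vertex of odd degree carries the weight $\nu$ or $\nu'$, according to its domain.
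\end{definition}

\begin{lemma}\label{lem:algorithm}
If $N$ has Hadamard--Ising form, then $\PlGH(N)\le\Core(H,\nu,\nu')$.
\end{lemma}
\begin{proof}
Let $G$ be connected. Summing over each class gives the weight $p_k$ to every vertex of degree $k$. By condition 2, the value of $G$ is the product of an easily computed scalar, the core value of $G$, and $d$ sums
\[
\sum_{\sigma:V(G)\to\{\pm1\}}\ \prod_{uv\in E(G)}B_i(\sigma_u,\sigma_v)\prod_{v\in O_i}\sigma_v ,
\]
where each $O_i$ is a known set of vertices of odd degree.

Suppose $\eta_i=-1$. By condition 3, the core value is zero unless all degrees are even. Now $B_i=\Delta W(-\mathrm i\rho_i)\Delta$ with $\Delta=\diag(1,\mathrm i)$. So we may replace $B_i$ by $W(-\mathrm i\rho_i)$, taking $O_i$ to be the set of vertices of degree $2\bmod4$.

We may thus assume that $B_i=W(\rho)$ for some $\rho\in\mathbb C$. If $|O_i|$ is odd, the sum vanishes, as we see by flipping all spins. Otherwise, use a spanning tree to find a set of edges that has odd degree exactly at $O_i$. The product of $\sigma_u\sigma_v$ over these edges is $\prod_{v\in O_i}\sigma_v$. So we may drop the last product and replace $\rho$ by $-\rho$ on these edges. This leaves a planar zero-field Ising model with edge-dependent weights, which FKT evaluates in polynomial time \cite{Fis,Kas}.
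\end{proof}

\begin{theorem}\label{thm:structure}
Let $M$ be a real symmetric matrix of any size. Either $\PlGH(M)$ is \#P-hard, or every base matrix $N$ of $M$ has Hadamard--Ising form with a core satisfying
\[
\Core(H,\nu,\nu')\equiv\PlGH(N)\le\PlGH(M).
\]
\end{theorem}
\begin{proof}
Suppose $\PlGH(M)$ is not \#P-hard. By Lemma~\ref{lem:parts}, the preceding results apply to $N$. Use \eqref{eq:twin} and \eqref{eq:real}, and put $c_a=|c|^{1/2}r_a\zeta_a$. For even $k$, the vector $p_k$ is proportional to $w_k$, which is constant by Lemmas~\ref{lem:charge}(d) and~\ref{lem:flat}.

For odd $k$, the vector $p_k$ is proportional to $o_k$. By Lemma~\ref{lem:odd}, the vectors $o_z$ with $z\in\mathbb R$ lie on finitely many lines of the form $\mathbb R(\nu\otimes\chi)$. One line contains $o_z$ for uncountably many $z$, and then for all $z$ by analyticity. We take $\nu=0$ if every $o_z$ vanishes. Otherwise $\nu\otimes\chi$ is available with odd charge, and all $\eta_i=1$. The columns are treated in the same way. So $N$ has Hadamard--Ising form.

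By Lemma~\ref{lem:algorithm}, it remains to reduce the core problem to $\PlGH(N)$. Let $G$ be a connected instance. We may assume that no vertex carries a zero weight vector. The entrywise product of $A$ with the indicator of $s=t$ is proportional to $H\otimes\bigotimes_i\diag(1,\eta_i)$. Put this matrix on every edge. Put $\nu\otimes\chi$ or $\nu'\otimes\chi'$ on every vertex of odd degree. All total charges are then even.

In a nonzero term, all vertices have the same $\sigma\in\cube$. So the value of this network is the core value of $G$ times $\sum_\sigma\psi(\sigma)^{|E(G)|}$, for a fixed character $\psi$. Indeed, if some $\eta_i=-1$, then all degrees are even and $\psi=\prod_{i:\eta_i=-1}\sigma_i$. Otherwise $\psi=\chi\chi'$. This is because the number of odd vertices is even in the symmetric case, and is congruent to $|E(G)|$ on each side in the bipartite case.

This solves instances with an even number of edges. If all connected instances with an odd number of edges have core value zero, we are done. Otherwise fix one, $G_0$, with nonzero value. Given $G$ with an odd number of edges, join its network to that of $G_0$ by one neutral edge that forces equal $\sigma$. The result is $2^d$ times the product of the two core values.
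\end{proof}

\section{Dichotomy theorems}

\subsection{Real matrices}

\begin{definition}
A core is \emph{quadratic} if $\Omega$ and $\Omega'$ can be identified with $\mathbb F_2^k$, in the same way in the symmetric case, so that the following hold. First, $H_{xy}=(-1)^{\langle x,y\rangle}$ for a nondegenerate bilinear form. Second, each of $\nu,\nu'$ is either zero, or equals $(-1)^{f(x)}$ on an affine subspace and zero elsewhere, with $f$ a polynomial of degree at most 2.
\end{definition}

For a quadratic core, the value of a network is a sum of $(-1)^F$ over an affine space over $\mathbb F_2$, where $\deg F\le2$. Such sums are computable in polynomial time, even without planarity \cite{GGJT}.

\begin{lemma}\label{lem:small}
Suppose $\PlGH(N)$ is not \#P-hard. If the matrix $H$ constructed in Theorem~\ref{thm:structure} has order $m<12$, then the core is quadratic.
\end{lemma}
\begin{proof}
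A Hadamard matrix has order 1, 2 or a multiple of 4. For $m\in\{1,2,4,8\}$ it is unique up to permuting and negating rows and columns \cite{Hor}, and so is equivalent to $((-1)^{x\cdot y})$. Our $H$ has a row and a column of ones. Hence its rows form a group under entrywise multiplication, and so do its columns. These groups give the required identifications, which agree when $H$ is symmetric.

Let $\nu\ne0$ have support $\Sigma$. The vector $D=|\nu|\otimes\mathbf 1$ is neutral. So
\[
A^{-1}\diag(D)A=\tfrac1m\big(H^\T\diag(|\nu|)H\big)\otimes I
\]
is an available orthogonal projection, with constant diagonal $|\Sigma|/m$. By Corollary~\ref{cor:psd}(b), each of its entries has modulus $0$ or $|\Sigma|/m$. Thus every linear functional is either constant or balanced on $\Sigma$. The indicators of $\Sigma$ and of its affine hull then have proportional Fourier transforms. So $\Sigma$ is an affine subspace.

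If $\dim\Sigma\le2$, every Boolean function on $\Sigma$ has degree at most 2. The remaining case is $\Sigma=\mathbb F_2^3$. If $\nu=(-1)^f$ with $\deg f=3$, then $\nu$ has an odd number of negative entries. So every entry of $H^\T\nu$ is congruent to $2\bmod4$, and in particular is nonzero. The available vector $A^\T(\nu\otimes\chi)$ is a nonzero multiple of $H^\T\nu\otimes\chi$. By Lemma~\ref{lem:flat}, the eight integer entries of $H^\T\nu$ have equal modulus. Their squares sum to 64, so each square is 8, which is impossible. The argument for $\nu'$ is the same.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a real symmetric matrix. Suppose that each nonzero component of $M$, with base matrix $N$, satisfies at least one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\rank N<12\rank|N|$;
\item[\rm(b)] $\rank N$ is not divisible by 4;
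\item[\rm(c)] the component is positive semidefinite.
\end{enumerate}
If every base matrix of $M$ has Hadamard--Ising form with a quadratic core, then $\PlGH(M)$ is computable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}
\begin{proof}
Tractability follows from Lemma~\ref{lem:algorithm}. Suppose $\PlGH(M)$ is not \#P-hard, and apply Theorem~\ref{thm:structure}. If $H$ has order $m$, then $\rank N=2^dm$ and $\rank|N|\le2^d$. So (a) gives $m<12$, and (b) gives $m\le2$. Under (c), Lemma~\ref{lem:psd} gives $\rank N=\rank|N|$, so $m=1$. In each case the core is quadratic by Lemma~\ref{lem:small}.
\end{proof}

\begin{corollary}
The dichotomy of Theorem~\ref{thm:main} holds for every real symmetric matrix of rank at most 11, and so for every domain size $q\le11$. Moreover, for any $q$, the problem $\PlGH(M)$ is \#P-hard if some base matrix has rank at least 3 and not divisible by 4.
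\end{corollary}
\begin{proof}
The first statement is case (a). For the second, if $2^dm$ is not divisible by 4, then it is at most 2.
\end{proof}

\begin{remark}
The factors with $\eta_i=-1$ give a tractable family that first appears at $q=4$. For $0<\rho\ne1$, the matrix $B=\left(\begin{smallmatrix}1&\rho\\ \rho&-1\end{smallmatrix}\right)$ defines a \#P-hard planar problem. However, $B\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ has Hadamard--Ising form with $m=1$ and $\nu=0$, so it is tractable.
\end{remark}

\subsection{Complex \texorpdfstring{$3\times3$}{3 x 3} matrices}

Sections 3 to 5 allow complex entries, and for $q=3$ they leave very little to check. Let $\xi=e^{2\pi\mathrm i/3}$.

\begin{theorem}\label{thm:complex}
Let $M$ be a connected complex symmetric $3\times3$ matrix, indexed by $\mathbb F_3$. Then $\PlGH(M)$ is \#P-hard unless one of the following holds, in which case it is computable in polynomial time:
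\begin{enumerate}
\item $M$ has rank one;
\item $M$ is bipartite;
\item $M_{xy}=c\,\xi^{\,exy+f(x)+f(y)}$ for some $c\ne0$, $e\in\{\pm1\}$ and $f:\mathbb F_3\to\mathbb F_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first two cases the base matrix has rank one, so the sum factors over the vertices. In the third, $f$ is a polynomial of degree at most 2. So $Z_M(G)$ is a quadratic exponential sum over $\mathbb F_3$, which is computable in polynomial time \cite{CCL}.

Suppose $M$ is not bipartite and $\PlGH(M)$ is not \#P-hard. By Lemma~\ref{lem:flat}, the vectors $w_0$ and $w_1$ are constant. So all classes of proportional rows have the same size, and either $M$ has rank one or $n=3$. If $n=3$, then $r$ is constant, we may take $\zeta_a=1$, and Theorem~\ref{thm:tensor} has $d=0$. So $M$ is a multiple of a symmetric complex Hadamard matrix.

Three numbers of modulus 1 with sum zero have the form $\lambda,\lambda\xi,\lambda\xi^2$. Normalizing the first row and column therefore gives $M_{xy}=c\,u_xu_y\xi^{exy}$, with $u_0=1$ and $|u_x|=1$. By Lemma~\ref{lem:flat} applied to the row sums, $\hat u(x)=\sum_yu_y\xi^{exy}$ has constant modulus on its support.

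If some $\hat u(x)$ is zero, then $u_1$ and $u_2$ are cube roots of unity. Otherwise $|\hat u|$ is constant, which gives $u_1\bar u_0+u_2\bar u_1+u_0\bar u_2=0$. These three terms have modulus 1 and product 1, so they are the cube roots of unity. Again $u_1$ and $u_2$ are cube roots of unity, and $M$ has the third form.
\end{proof}

A disconnected $3\times3$ matrix has components of size at most 2. By Lemma~\ref{lem:parts}, it is classified by the Boolean dichotomy of Guo and Williams \cite{GW}, which is stated for complex algebraic entries.

\appendix
\section{Hadamard matrices of order 12}\label{app}

We show that the constant 12 in Theorem~\ref{thm:main} cannot be increased unless \#P-hard problems are tractable. The reduction of planar graphs used below is due to Gromada \cite{Gro}, who used it to prove that Hadamard matrices of equal order are quantum isomorphic. See also Chan and Martin \cite{ChM}. The hardness gadget is modelled on \cite{GGJT}.

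\begin{theorem}
Let $H$ be a Hadamard matrix of order $m$, and put
\[
N=H\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad M=\begin{pmatrix}0&N\\N^\T&0\end{pmatrix}.
\]
Then $\PlGH(M)$ is computable in polynomial time. If $m$ is not a power of 2, then computing $Z_M$ on general graphs is \#P-hard.
\end{theorem}
\begin{proof}
A network $G$ over $N$ has value zero unless all its degrees are even. In that case its value is $2^{|V(G)|}$ times its value over $H$. To compute the latter, use three moves.
\begin{enumerate}
\item Delete two parallel edges. This preserves the value, since $H\circ H=J$.
\item Delete an isolated vertex and record a factor $m$.
\item Delete a vertex of degree 2 with distinct neighbors, identify the neighbors, and record a factor $m$. This is valid because $HH^\T=H^\T H=mI$.
\end{enumerate}
Each move keeps the graph planar and bipartite, with all degrees even. A nonempty simple planar bipartite graph has a vertex of degree at most 3. So some move applies until the graph is empty.

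For hardness, put $T(a,b,c,e)=\sum_xH_{xa}H_{xb}H_{xc}H_{xe}$ and $\Gamma_{ab}=\sum_{c,e}T(a,b,c,e)^4$. Take the graph $K_{4,4}$ with two terminals on the same side. Over $M$, this nonplanar gadget defines a nonnegative symmetric matrix, one of whose components is proportional to $\Gamma\otimes J$. The matrix $\Gamma$ is positive, and $\Gamma_{aa}=m^5$.

Since $\sum_eT(a,b,c,e)^2=m^2$, we have $\sum_eT(a,b,c,e)^4\le m^4$. Equality holds exactly when the entrywise product of columns $a,b,c$ is a column up to sign. If this held for all triples, then after normalizing the first row and column to ones, the columns would form a group of exponent at most 2. Then $m$ would be a power of 2. So $\Gamma_{ab}<m^5$ for some $a,b$, and $\rank\Gamma\ge2$. A nonnegative symmetric matrix with a nonbipartite component of rank at least 2 has a \#P-hard partition function \cite{BG}.
\end{proof}

Take $m=12$. Then $\rank N=12\rank|N|$, and $\PlGH(M)$ is tractable. But $N$ has no Hadamard--Ising form with a quadratic core, because its rank is not a power of 2.

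\end{document}
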